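\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\CC}{{\cal C}}
\newcommand{\CK}{{\cal K}}
\newcommand{\ots}{\otimes}
\newcommand{\bt}{\boxtimes}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\rev}{{\rm rev}}
\newcommand{\TMF}{{\rm TMF}}
\newcommand{\Fer}{{\rm Fer}}
\newcommand{\Spin}{{\rm Spin}}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\ch}{{\rm ch}\,}
\newcommand{\sgn}{{\rm sgn}}
\newcommand{\erfc}{{\rm erfc}}
\newcommand{\pr}{\par\vspace{3mm}\noindent{\bf [Proof]}\qquad}
\newcommand{\prend}{\hfill{\bf Q.E.D.}\par\vspace{3mm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}{Lemma}[section]
\newtheorem{cry}{Corollary}[section]
\newtheorem{rmk}{Remark}
\numberwithin{equation}{section}

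\begin{document}
\title{A construction of superconformal field theories for the torsion
invariants of topological modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two torsion invariants can be computed both for a topological modular form and
for an $N=(0,1)$ superconformal field theory: the mod 2 elliptic genus and the
secondary elliptic genus of Bunke--Naumann and Gaiotto--Johnson-Freyd. In every
degree, we construct rational theories with a unique vacuum whose invariants
generate all the values taken on $\pi_*\TMF$. In particular, we realize the
invariants of the classes $\eta\Delta$, $\eta\Delta^4$ and $(k+1)\nu\Delta^k$
for all $k\in\Z$. The theories are twisted orbifolds, by subgroups of
$5^2{:}SL_2(3)$, of a circle or a three-sphere tensored with a power of the
Conway moonshine module.
\end{abstract}

\section{Introduction}
All vertex operator algebras (VOAs) in this paper are complex. A {\it theory}
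is a rational conformal field theory with a unique vacuum, as defined in
\S 2.2, and its {\it degree} is $d=2(\bar c-c)$. We write $q=e^{2\pi i\tau}$,
$y={\rm Im}\,\tau$ and $\Delta=\eta(\tau)^{24}$.

A conjecture of Stolz and Teichner \cite{ST} attaches a class in $\pi_d\TMF$
to each theory of degree $d$ with $N=(0,1)$ supersymmetry. Albert, Kaidi and
Lin \cite[\S 1.1]{AKL}, following \cite{GPPV}, asked whether every class comes
from a conformal theory, and whether its vacuum can be taken unique. The
meaning of the torsion classes is also one of the questions of Gaiotto and
Johnson-Freyd \cite{GJ1}. The conjectural map has not been constructed, so we
study these questions through invariants which are defined on both sides.

The integer valued invariant has received the most attention. The smallest
Witten index allowed by $\TMF$ in degree $24k$ is $24/\gcd(k,24)$. It was
attained for $k\leq5$ in \cite{GJ1}, and holomorphic theories of minimal index
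have recently been constructed by Pei \cite{Pe}; see also \cite{AOT}.

We are concerned with the two torsion invariants. They are the mod 2 elliptic
genus $I$ of \cite{TYY} and the secondary elliptic genus $\beta$ of
\cite{GJ2,Yo}, whose topological counterpart is due to Bunke and Naumann
\cite{BN}. Their values on $\pi_*\TMF$ are known. Let $MF_w$ be the space of
weakly holomorphic modular forms of weight $w$.

\vspace{2mm}\noindent
{\bf (T1)} (\cite{BR,TYY}) Let $d=8m+i$ with $i=1,2$. The image of
$I:\pi_d\TMF\to\F_2((q))$ has a basis consisting of the $\Delta^b$ with
$b\in\Z$ and $3b\leq m$, with one restriction. If $3b=m$, then $\Delta^b$ is
included only when
$$b\equiv0,1,4\pmod 8\quad(i=1),\qquad b\equiv0,1,2,4,5\pmod 8\quad(i=2).$$
{\bf (T2)} (\cite{BN,BR,TY}) The invariant $\beta$ is defined for
$d\equiv3\pmod4$ and vanishes on $\pi_d\TMF$ unless $d=24k+3$. In that case
its image in $\C((q))/(\Z((q))+MF_{12k+2})$ is cyclic of order
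$24/\gcd(k+1,24)$, generated by $(k+1)\Delta^k/24$.

\vspace{2mm}
The basic examples are the circle, with $I=1$, and the three-spheres, with
$\beta\in\frac1{24}\Z$; see \cite{TYY,GJW,GJ2}. Tensoring them with a
holomorphic theory of minimal index gives $I=\Delta^k$ for $8|k$, and gives
the multiples of $\Delta^k/\gcd(k,24)$ for $\beta$. This misses $I=\Delta$ and
$I=\Delta^4$, and already in degree 27 it gives nothing of a group of order
12. Other recent work relating field theories to torsion in $\TMF$ is in
\cite{Yu,CT}. We do not know of an earlier construction which covers the
lists (T1) and (T2). We will prove the following two theorems.

\vspace{2mm}\noindent
{\bf Theorem 7.1}\quad{\it Let $d\equiv1,2\pmod8$. Each basis element
$\Delta^b$ in {\rm(T1)} is the mod 2 elliptic genus of a $(0,1)$ theory of
degree $d$.}

\vspace{2mm}\noindent
{\bf Theorem 8.1}\quad{\it For every $k\in\Z$ there is a $(0,1)$ theory of
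degree $24k+3$ whose secondary elliptic genus is $\pm(k+1)\Delta^k/24$.}

\vspace{2mm}
Our method comes from Miyamoto's construction of the moonshine VOA \cite{Mi1}.
He starts with a tensor power of a small holomorphic VOA, takes a subalgebra
cut out by an elementary abelian group, and induces it to a new holomorphic
VOA. The decisive step is to twist the summands before inducing. Without the
twist he obtains the Leech lattice VOA, and with it the weight one space
disappears. In physical terms, such a twist is a discrete torsion \cite{Va}.
We apply the same steps to a tensor power of Duncan's Conway module $X$
\cite{Du} and the group $5^2$. Here the twist removes the unwanted powers of 2
and 3 from the signed number of Ramond ground states.

Let $P\cong SL_2(3)$ be the binary tetrahedral subgroup of $SU(2)$, and let
$\ga\in H^3(P,\C^\times)\cong\Z/24$ be the anomaly of its action at level one
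(\S 3). Our main tool trades an anomaly $k\ga$ for a shift of the degree by
$24k$.

\vspace{2mm}\noindent
{\bf Hypotheses I}\\
(1) $F$ is a bosonic theory, with partition function $Z_F$.\\
(2) A subgroup $Q$ of $P$ acts on $F$.\\
(3) $k$ is a nonzero integer and the anomaly of this action is $k\ga|_Q$.

\vspace{2mm}\noindent
{\bf Theorem 6.1}\quad{\it Under Hypotheses I, there is a fermionic theory
$T(F,Q,k)$ of degree $\deg F+24k$ whose Ramond supertrace is
$(24/|Q|)\,u\,Z_F$, where $u\equiv\pm1\pmod{24}$.}

\vspace{2mm}
The lists (T1) and (T2) then have a simple explanation. The circle at the
self-dual radius carries actions of $Q_8$ with anomalies $0$, $\ga$ and
$4\ga$, and these give the residues $0,1,4$. The three-sphere at level $\ell$
has anomaly $\ell\ga$ and secondary genus $\pm(\ell+1)/24$, and the choice
$\ell\equiv k$ gives the factor $k+1$.

The idea of cancelling an anomaly of order 24 by taking several copies of a
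theory is used in \cite{GJ1,AKL}, and the anomaly of the Conway group is
studied in \cite{JT}. The computation of $\beta$ for the three-sphere itself
is due to \cite{GJ2}, building on \cite{HMN}; we repeat it in our
normalization.

\vspace{2mm}\noindent
{\bf Remark}\qquad Our theorems concern $I$ and $\beta$. They do not construct
the Stolz--Teichner map, and they say nothing about the torsion classes which
both invariants kill. We obtain generators with a unique vacuum; for sums of
generators we only offer direct sums. The statements (T1) and (T2) are used
for comparison and not in the constructions.

\vspace{2mm}
In \S 3 we compute the anomalies that we need. In \S 4 we exhibit the group
$5^2{:}SL_2(5)$ inside the Conway group, and in \S 5 we study its action on
$X$. The twisted induction is carried out in \S 6. The two genera are
calculated in \S 7 and \S 8.

\section{Notation and preliminary results}
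\subsection{Notation}
\begin{tabular}{ll}
$\zeta$ & $e^{2\pi i/5}$.\\
$H$ & The group $\F_5^2$, with its determinant form.\\
$P$, $Q_8$ & $SL_2(3)$, embedded in $SU(2)$ and in $SL_2(5)$, and its\\
 & Sylow 2-subgroup.\\
$V_L$ & The VOA of an even lattice $L$.\\
$L(\ell,j)$ & The level $\ell$ module of $\widehat{sl}_2$ with top of dimension $j+1$.\\
$F_\ell$ & The diagonal theory $\bigoplus_{j=0}^{\ell}L(\ell,j)\ots L(\ell,j)$.\\
$\Fer(r)$ & The theory of $r$ right-moving free fermions.\\
$D$ & $V_{D_{12}}$, with irreducible modules $D_0,D_v,D_s,D_c$.\\
$X$ & The Conway module $D_0\oplus D_s$, see \S 5.\\
$\om(F)$, $\om(L)$ & Anomalies, written additively, see \S 2.4 and \S 3.
\end{tabular}

\subsection{Rational theories}
We call a VOA $A$ {\it good} if it is simple, self-dual, of CFT type, rational
and $C_2$-cofinite, and all its other irreducible modules have positive lowest
weight. Then $\Rep(A)$ is a modular category with positive dimensions, and its
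$S$-matrix governs the modular transformation of characters \cite{Hu,DLN}.

If $G$ is a finite solvable group of automorphisms of $A$, then $A^G$ is
rational and $C_2$-cofinite \cite{Mi2,CM}, and its irreducible modules occur
in twisted $A$-modules \cite{DRX}. We only use lattice and integrable affine
VOAs, with automorphisms $\exp(2\pi i\xi_0)$ for real weight one vectors
$\xi$. Their twisted modules are obtained by shifting the ordinary ones by
$\xi$ \cite{Li}. These are unitary, and so $A^G$ is good.

Let $A$ and $B$ be good, with central charges $c$ and $\bar c$, and set
$\CC=\Rep(A)\bt\Rep(B)^\rev$. We call $A$ left-moving and $B$ right-moving. An
object $Y$ of $\CC$ has the character
$$\ch Y=\tr_Y\,q^{L_0-c/24}\,\bar q^{\bar L_0-\bar c/24}.$$
We use the usual description of full theories by algebras; see
\cite{HK,DMNO}.

A {\it bosonic theory} is a Lagrangian algebra $F$ in $\CC$, and $Z_F=\ch F$.

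A {\it fermionic theory} is a commutative superalgebra
$T=T_{\bar0}\oplus T_{\bar1}$ in $\CC$ with the following properties. The
algebra $T_{\bar0}$ is connected and \'etale, and its category of local
modules has dimension 4. The part $T_{\bar1}$ is an invertible local module of
twist $-1$, and $T_{\bar1}\cdot T_{\bar1}\neq0$. The remaining simple local
modules form the {\it Ramond sector} $R$, on which $T$ acts. If $d$ is odd,
there is one of them. If $d$ is even, then $R=R^+\oplus R^-$ and the {\it
Ramond supertrace} is
$$Z_R(T)=\ch R^+-\ch R^-.$$
Connectedness says that the vacuum is unique. Replacing $A$ and $B$ by good
conformal subalgebras does not change a theory.

A {\it $(0,1)$ theory} is a fermionic theory with a vector of weight $(0,3/2)$
which, together with the conformal vector of $B$, generates a Neveu--Schwarz
algebra. Its zero mode on $R$ satisfies $\bar G_0^2=\bar L_0-\bar c/24$.

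We recall the Ramond sector of a tensor product $T_1\ots T_2$ with $T_1$ of
odd degree. If $T_2$ has odd degree, then $R^\pm\cong R_1\ots R_2$. If $T_2$
has even degree, then $R=R_1\ots R_2$, and an odd field $\psi$ of $T_1$ acts
as $\psi\ots(\pm1)$ on $R_1\ots R_2^\pm$. The names of $R^\pm$, and in odd
degree the sign of the action of $T_{\bar1}$, are choices. They affect the
invariants by an overall sign.

\subsection{The two genera}
Let $T$ be a $(0,1)$ theory, and let $R(h,\la)$ be the subspace of $R$ on
which $L_0-c/24=h$ and $\bar L_0-\bar c/24=\la$. For $d\equiv1\pmod8$ the {\it
mod 2 elliptic genus} \cite{TYY} is
\begin{equation}
I(T)=\eta^d\sum_h\dim R(h,0)\,q^h\pmod 2.
\end{equation}
For $d\equiv2\pmod8$ it is defined in the same way with $R^+$ in place of $R$.

Now let $d\equiv3\pmod8$ and assume that only positive $\la$ occur in $R$. Let
$s(h,\la)$ be the signature of $\bar G_0$ on $R(h,\la)$, so that
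\begin{equation}\label{shadow}
g_T:=\tr_R\,\bar G_0\,q^{L_0-c/24}\bar q^{\bar L_0-\bar c/24}
=\sum_{h,\la}s(h,\la)\sqrt\la\,q^h\bar q^\la .
\end{equation}
Set
\begin{equation}\label{star}
f_T^*=\frac{\eta^d}4\sum_{h,\la}s(h,\la)\,\erfc(\sqrt{4\pi y\la})\,q^{h-\la}.
\end{equation}
Suppose that there is a convergent series $f\in\C((q))$ such that $f+f_T^*$
transforms as a modular form of weight $(d+1)/2$ for $SL_2(\Z)$. Then the {\it
secondary elliptic genus} \cite{GJ2,Yo} is
$$\beta(T)=[f]\in\C((q))/(\Z((q))+MF_{(d+1)/2}).$$
It clearly does not depend on $f$. The factor $\frac14$ is the factor
$\frac12$ of the Atiyah--Patodi--Singer formula, halved because indices in
degree $d+1\equiv4\pmod 8$ are even. Since forms in $MF_2$ have no constant
term, the constant term of $f\Delta^{-k}$ is well defined modulo $\Z$ when
$d=24k+3$. Hence $\Delta^k/24$ has order exactly 24.

\subsection{Orbifolds}
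We recall the following results from \cite{Ki,Mc,DNR,Da}. Let $\Omega$ be a
Lagrangian algebra in a modular category $\CC$ with positive dimensions. An
action of a finite group $G$ on $\Omega$ means an action by algebra
automorphisms in $\CC$; for a theory we first shrink $A$ and $B$ if necessary.

For $g\in G$, an $\Omega$-module $M$ with action map $m$ is {\it $g$-twisted}
if $m\circ(g\ots1)\circ c^2=m$, where $c^2$ is the double braiding on
$\Omega\ots M$. There is a unique simple $g$-twisted module $\Omega(g)$. These
modules are invertible and multiply as the elements of $G$ do. Their
associator is the {\it anomaly} $\om(\Omega)\in H^3(G,\C^\times)$.

The anomaly is additive in tensor products, is compatible with restriction and
inflation, and changes sign when the braiding is reversed. On a cyclic group
$\langle g\rangle$ of order $n$, it determines and is determined by the
eigenvalues of $L_0-\bar L_0$ on $\Omega(g)$ modulo $\frac1n\Z$. It vanishes
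exactly when these lie in $\frac1n\Z$.

Assume that $G$ acts faithfully and $\om(\Omega)=0$. Then the category of
local $\Omega^G$-modules is equivalent to the center of ${\rm Vec}_G$, with
$\Omega$ corresponding to the function algebra of $G$. Fix such an
equivalence. It gives the following.

\vspace{2mm}\noindent
{\bf (O1)} The centralizer $C_G(g)$ has a linear representation $\phi_g$ on
$\Omega(g)$, compatible with its action on $\Omega$. The representation
$\phi_1$ is the given action.

\noindent
{\bf (O2)} For commuting $g,h$, let $[g,h]\in K_0(\CC)\ots\C$ be the sum of
the eigenspaces of $\phi_g(h)$ weighted by their eigenvalues. The matrices $S$
and $T$ of $\CC$ permute these classes according to the action of $SL_2(\Z)$
on commuting pairs. (Restriction from local $\Omega^G$-modules to $\CC$
commutes with $S$ and $T$ by \cite{KO}.)

\noindent
{\bf (O3)} For each 2-cocycle $\psi$ of $G$, the twisted group algebra gives a
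Lagrangian algebra $\Omega^\psi\supset\Omega^G$. As an object it is contained
in $\bigoplus_g\Omega(g)$, and its class is
$$\frac1{|G|}\sum_{gh=hg}\frac{\psi(g,h)}{\psi(h,g)}\,[g,h].$$

\section{Anomalies of inner automorphisms}
Let $L$ be a good VOA and $K$ a simply connected compact Lie group whose Lie
algebra lies in $L_1$. Then $K$ acts on every $L$-module by exponentials of
zero modes, and this action respects intertwining operators. Fix a
homomorphism from a finite group $G$ to $K$ such that $L^G$ is good.

\begin{lmm}\label{local}
Let ${\cal D}$ be a modular category with positive dimensions and $F$ a
Lagrangian algebra in $\Rep(L)\bt{\cal D}$. The anomaly of $G$ on $F$ does not
depend on ${\cal D}$ or $F$.
\end{lmm}

\pr
Let ${\cal T}$ be the fusion category of all $L$-modules in $\Rep(L^G)$. For
any $F$, the functor $Y\mapsto F\ots_LY$ is a tensor functor from ${\cal T}$
to the $F$-modules in $\Rep(L^G)\bt{\cal D}$. For the canonical algebra
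$F_{\rm can}=\bigoplus_MM\bt M^*$ in $\Rep(L)\bt\Rep(L)^\rev$, it is an
equivalence by \cite[Corollary 3.30]{DMNO}. Let $Y_g\in{\cal T}$ correspond to
$F_{\rm can}(g)$.

By commutativity of $F$, the twisting condition for $F\ots_LY$ can be checked
on the generating subobject $Y$. There it says that $(g\ots1)\circ c^2$
followed by the projection $M\ots Y\to M\ots_LY$ is equal to this projection,
for every irreducible $L$-module $M$ occurring in $F$. All irreducible modules
occur in $F_{\rm can}$, so $Y_g$ satisfies this for every $M$. Therefore
$F\ots_LY_g$ is $g$-twisted for every $F$. It is invertible, hence equal to
$F(g)$. So the associator of the $F(g)$ is that of the $Y_g$.
\prend

We denote this class by $\om(L)$. It is additive for diagonal actions on
tensor products. If $L'$ is a good conformal extension of $L\ots L''$ with
$L''$ good, and $G$ acts through $K$, then
\begin{equation}\label{ext}
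\om(L')=\om(L),
\end{equation}
as we see by applying the lemma to the canonical algebra of $L'$. For
$P\subset SU(2)$ we define $\ga=\om(V_{A_1})$.

\begin{lmm}\label{su2}
{\rm(1)} $\ga|_{Q_8}$ generates $H^3(Q_8,\C^\times)\cong\Z/8$.\\
{\rm(2)} The action of $P$ on the left-moving factors of $F_\ell$ has anomaly
$\ell\ga$.\\
{\rm(3)} For each $j\in\Z$, $Q_8$ acts on the left-moving theory $V_{E_8}$
with anomaly $j\ga$.
\end{lmm}

\pr
The element $-1\in SU(2)$ corresponds to the shift by half a root. Its twisted
weights lie in $\frac14+\frac12\Z$, so $\ga$ is nonzero on the center of
$Q_8$. Even multiples of a generator vanish there, and (1) follows.

By the coset construction \cite{GKO}, $V_{A_1}^{\ots\ell}$ is a conformal
extension of the diagonal $L(\ell,0)$ tensored with unitary minimal Virasoro
VOAs. Thus (\ref{ext}) gives $\om(L(\ell,0))=\ell\ga$, which is (2).

For (3) we may assume $0\leq j\leq7$. We let $Q_8$ act through $j$ of the
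factors of $V_{A_1}^{\ots8}\subset V_{E_8}$.
\prend

The theory $F_1$ is the circle at the self-dual radius. It is graded by pairs
$(x,w)\in\Z^2$, with left and right momenta $(x\pm w)/\sqrt2$. Let $\bar J$ be
its right-moving Heisenberg vector.

\begin{lmm}\label{circle}
For $j=0,1,4$, there is an action of $Q_8$ on $F_1$ which fixes $\bar J$ and
has anomaly $j\ga$.
\end{lmm}

\pr
For $j=0$ take the trivial action, and for $j=1$ use Lemma \ref{su2}(2).

For $j=4$ let $Q_8/\{\pm1\}\cong\Z_2^2$ act by the signs $(-1)^x$ and
$(-1)^w$. The three twisted modules are obtained by shifting $(x,w)$ by
$(0,\frac12)$, $(\frac12,0)$ and $(\frac12,\frac12)$, and
$L_0-\bar L_0\equiv xw\pmod\Z$. So the anomaly is nonzero on the third
subgroup of order 2 only. The group $H^3(\Z_2^2,\C^\times)=H^4(\Z_2^2,\Z)$ has
the basis $a^2,ab,b^2$, where $a,b$ are the first Chern classes of the two
coordinate characters. It is detected on the three subgroups, and the anomaly
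is $ab$.

We inflate to $Q_8$. An automorphism of order 3 permutes $a,b,a+b$ and acts
trivially on $H^4(Q_8,\Z)\cong\Z/8$. Hence $a^2=b^2=a^2+b^2=0$. The adjoint
representation of $SU(2)$ restricts to the sum of the three nontrivial
characters, and so its second Chern class is $ab+(a+b)^2=ab$. This class is
also $4c_2(\C^2)$, and $c_2(\C^2)$ generates $H^4(Q_8,\Z)$. Thus $ab$ is the
element of order 2, which is $4\ga$.
\prend

\section{A Frobenius subgroup of the Conway group}
The affine group $H{:}SL_2(5)$ acts on the 24-dimensional Euclidean space
$$E=\{f:H\to\R\ :\ \textstyle\sum_xf(x)=0\}.$$
The following fact is known \cite{BKT,At}. We give a proof, since we need the
representation and not only the abstract subgroup.

\begin{lmm}
$H{:}SL_2(5)$ preserves a Leech lattice in $E$.
\end{lmm}

\pr
Let $N$ consist of the $f\in E$ whose values lie in a single coset of $\Z$ in
$\frac15\Z$. This is the Niemeier lattice with roots $\delta_x-\delta_{x'}$.
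The homomorphism
$$m:N\to H,\qquad m(f)=\sum_x(f(x)-f(0))\,x$$
is surjective, $SL_2(5)$-equivariant and invariant under translations. Let
$N_0$ be its kernel.

For $v\in H$, let $l_v(x)\in\{-2,\dots,2\}$ represent $\det(v,x)$. Then
$l_v\in E$, and
$$\langle f,l_v\rangle\equiv\det(v,m(f))\pmod5\qquad(f\in N).$$
So $f\in N$ lies in $N_0$ exactly when all $\langle f,l_v\rangle$ are
divisible by 5. We have $\langle l_v,l_v\rangle=50$ for $v\neq0$. For any
translate $l_v'$ of $l_v$ and any $v'\in H$, we have
$\langle l'_v,l_{v'}\rangle\in25\Z$. Indeed, it is zero if $v,v'$ are
independent. Otherwise it is five times an integer congruent to a multiple of
$\sum_{t\in\F_5}(t-s)t=0$ for some $s\in\F_5$. It follows that
$$\tfrac15(l_v+l_{v'}-l_{v+v'})\in N_0,\qquad\tfrac15(l_v'-l_v)\in N_0 .$$
Therefore
$$\Lambda=\{f+\tfrac15l_{m(f)}:f\in N\}$$
is a lattice preserved by $H{:}SL_2(5)$. It contains $N_0$ with index 25, as
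$N$ does. It is even because $\langle f,l_{m(f)}\rangle\in5\Z$. So it is even
unimodular.

No root of $N$ lies in $N_0$. Let $\la=f+\frac15l_v\in\Lambda$ with
$v=m(f)\neq0$. Its values meet each class of $\frac15\Z/\Z$ five times. Hence
$\langle\la,\la\rangle\geq2$, with equality only if $\la$ is a translate of
$\frac15l_v$. In that case $\frac15l_v\in\Lambda$, say
$\frac15l_v=f'+\frac15l_{m(f')}$. Comparing values modulo $\Z$ gives
$m(f')=v$, and then $f'=0$, a contradiction. So $\Lambda$ has no roots and is
the Leech lattice \cite{CS}.
\prend

The subgroup $P$ of $SL_2(5)$ has order 24, which is prime to 5, so it acts
simply transitively on $H-\{0\}$. Thus $E$ is the regular representation of
$P$. For $Q\subseteq P$, every element of $H{:}Q$ outside $H$ is conjugate to
an element of $Q$ and commutes with no nontrivial element of $H$. The trace on
$E$ is $-1$ for a nontrivial element of $H$, and $0$ for an element of
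$H{:}Q$ outside $H$.

\section{Ground states of the Conway module}
By \cite{Du,DM}, the Conway group $Co_0\subset SO(24)$ lifts to $\Spin(24)$.
For one of the two half-spin modules of $D$, say $D_s$, the vertex operator
superalgebra $X=D_0\oplus D_s$ has an $N=1$ supercurrent fixed by this lift.
The central charge is 12. The Ramond sector is $D_v\oplus D_c$, and we take
$D_v$ to be even. By \S 4, the group $H{:}P$ acts on all four modules and
fixes the supercurrent.

Write $g\in H{:}P$ as $\exp(2\pi i\xi)$ with $\xi$ in a Cartan subalgebra
$\R^{12}$. The twisted Ramond module $R_X(g)$ is obtained by shifting the
cosets $v$ and $c$ of $D_{12}$ by $\xi$. An element $h=\exp(2\pi i\xi')$ of the
same torus acts on the summand of momentum $\la$ by
$\exp(2\pi i\langle\xi',\la\rangle)$, up to an overall scalar. Every commuting
pair in $H{:}P$ lies in a torus, since it generates a cyclic group or $H$.

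The zero mode of the supercurrent is odd, commutes with $h$, and has square
$L_0-\frac12$. So the supertrace of $hq^{L_0-1/2}$ on $R_X(g)$ is a constant.
It is the supertrace of $h$ on the {\it ground states}, those of weight
$\frac12$.

\begin{lmm}\label{ground}
All weights of $R_X(g)$ are at least $\frac12$. Moreover:\\
{\rm(1)} If $g=1$, the ground states are even and form $E\ots\C$.\\
{\rm(2)} If $g\notin H$, there are no ground states.\\
{\rm(3)} If $g,h$ is a basis of $H$, then $R_X(g)$ has one even and two odd
ground states. The eigenvalues of $h$ on them are proportional to
$1,\mu,\mu^{-1}$, where $\mu$ is a primitive fifth root of unity.
\end{lmm}

\pr
The lowest weights of $D_v$ and $D_c$ are $\frac12$ and $\frac32$, which gives
(1). In general let $2\pi a_1,\dots,2\pi a_{12}$ be the rotation angles of $g$
on $E$, with $0\leq a_j\leq\frac12$. Then $\xi\equiv a=(a_j)$ modulo
$\Z^{12}$. Even momenta have norm at least $\sum a_j^2$, and odd momenta have
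norm at least $\sum(\frac12-a_j)^2$.

If $g\notin H$, it has order $2$, $3$, $4$ or $6$ and acts by a multiple of the
regular representation. For the orders $2$, $4$, $6$ both bounds are equal to
$\frac32$, $\frac98$, $\frac{19}{18}$, respectively. For order 3 we have
$a=((\frac13)^8,0^4)$ and $3a\in D_{12}$, so we may take $\xi=a$. Even momenta
then differ from $a$ by an integer vector with odd sum, and both minima are
$\frac{11}9$. All these norms exceed 1, and so (2) holds.

In case (3), $E\ots\C$ is the sum of the nontrivial characters of $H$. Thus
$a=(0,0,(\frac15)^5,(\frac25)^5)$. We may assume that $h$ has the eigenvalues
$\zeta,\zeta^2$ on the first two coordinates. It has all five fifth roots of
unity as eigenvalues on each of the two blocks of five. Since $5a\notin D_{12}$
and $g$ has order 5 in $\Spin(24)$, we have $\xi\in a+v$.

So the even momenta form $a+D_{12}$. Their minimal norm is 1, attained only by
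$\la_0=a$. The odd momenta also have minimal norm 1, attained by two vectors
$$\la_\pm=a-(0,0,(\tfrac12)^{10})\pm(\tfrac12,\tfrac\epsilon2,0^{10}),$$
where the sign $\epsilon$ depends on the chirality. Let $e_0,e_\pm$ be the
corresponding eigenvalues of $h$. Their ratios are fifth roots of unity,
because $5\xi'\in D_{12}$. From $\la_+-\la_-=(1,\epsilon,0^{10})$ we get
$e_+/e_-=\zeta^{1+2\epsilon}\neq1$. From $\la_++\la_--2\la_0=-(0,0,1^{10})$ we
get $e_+e_-=e_0^2$. This proves (3).
\prend

Fix a basis $g_0,h_0$ of $H$ with determinant 1, and let $\delta\in GL_2(5)$
fix $g_0$ and double $h_0$. We denote by $X'$ the superalgebra $X$ on which
$H{:}P$ acts through its conjugate by $\delta$ in $H{:}SL_2(5)$. Lemma
\ref{ground} holds for $X'$ too, and for the pair $g_0,h_0$ the number $\mu$
is replaced by $\mu^2$.

\begin{lmm}\label{anom}
For both actions of $H{:}P$, the class $\om(D)$ is the inflation of $\ga$.
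\end{lmm}

\pr
It suffices to compare the two classes on Sylow subgroups. In both actions $E$
is the regular representation of $P$.

The group $H^3(H,\C^\times)$ is the space of quadratic forms on $H$. The
restriction of $\om(D)$ is $P$-invariant, hence constant on $H-\{0\}$. So it
takes the same value at $x$ and $2x$, and it is zero.

For an element of order 3, the twisted weights of the canonical algebra are
congruent to $\frac12\langle\xi,\xi\rangle$ modulo $\frac13\Z$. This number is
$\frac49$ for $D$ and $\frac19$ for $V_{A_1}$. The two are congruent.

As a representation of $Q_8$, the space $E$ is the sum of three copies of the
quaternions under conjugation and three copies under left multiplication.
Through $\Spin(4)=SU(2)\times SU(2)$, these come from $x\mapsto(x,x)$ and
$x\mapsto(x,1)$. We obtain a lift of $Q_8$ to $\Spin(24)$ which acts through
nine of the factors of $V_{A_1}^{\ots12}\subset D$. Its anomaly is $9\ga=\ga$
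by (\ref{ext}).

Any other lift differs from this one by a character $\chi$ of $Q_8$. Take
orthogonal unit vectors $e,e'\in E$ on which $Q_8$ acts by $1$ and $\chi$.
Conjugation by the Clifford product $ee'$ multiplies a lift by $\chi$. So all
lifts are conjugate and have the same anomaly.
\prend

\section{Twisted induction}
Assume Hypotheses I. Set $G=H{:}Q$ and $n=|k|$, and let
$$W=X^{\ots a}\ots X'^{\ots b},\qquad a+b=n,\quad a-b\in\{0,1\}.$$
We make $W$ right-moving if $k>0$ and left-moving if $k<0$, so that its degree
is $24k$. The group $G$ acts on $W$ diagonally and on $F$ through $Q$. It
fixes the supercurrent of $W$, which is the sum of those of the factors.

\begin{thm}\label{main}
Under Hypotheses I, there is a fermionic theory $T(F,Q,k)$ which is a
conformal extension of $(F\ots W)^G$ and satisfies
$$Z_R(T(F,Q,k))=\frac{24}{|Q|}\,u\,Z_F,$$
where $u=1$ if $n=1$ and $u=(24^{n-1}+(-1)^n)/25$ if $n\geq2$. In particular,
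$u\equiv\pm1\pmod{24}$. Its Ramond sector is contained in
$\bigoplus_{g\in G}F(g)\ots R_X(g)^{\ots a}\ots R_{X'}(g)^{\ots b}$.
\end{thm}

\pr
We proceed in three steps.

\vspace{2mm}\noindent
{\it Step 1. Induction.} The even part of $W$ is a lattice VOA with four
irreducible modules $W_{\bar0},W_{\bar1},R^+,R^-$, all self-dual. Let $\CK$ be
their category, with the braiding reversed if $k>0$. Let
$\Omega_W=\bigoplus_xx\bt x$ be the canonical algebra in $\CK\bt\CK^\rev$. The
second factor is an auxiliary copy on which $G$ does not act. By Lemmas
\ref{local} and \ref{anom}, the anomaly of $\Omega_W$ is $-k\ga$ for either
sign of $k$. Hence $\Omega=F\bt\Omega_W$ has trivial anomaly.

We regard $\Omega$ as a Lagrangian algebra in $\CC\bt\CK^\rev$, where $\CC$ is
the category attached to the $G$-fixed chiral algebras of $F\ots W$. The
action of $G$ is faithful. Since $Q$ preserves the determinant form,
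$$\psi_t((x,\sigma),(x',\sigma'))=\zeta^{3t\det(x,\sigma x')}\qquad(t\in\F_5)$$
is a 2-cocycle on $G$. On $H$ it satisfies
$\psi_t(g,h)/\psi_t(h,g)=\zeta^{t\det(g,h)}$. By (O3) we have a Lagrangian
algebra
$$\Omega^{\psi_t}=\bigoplus_xT_x\bt x\qquad(T_x\in\CC).$$

The object $T_x$ is contained in the sum of the $F(g)\ots x(g)$, where $x(g)$
is the shift of $x$ by $g$. It has a vector of weight $(0,0)$ only for
$x=W_{\bar0}$. So $\Omega^{\psi_t}$ meets $\CK^\rev$ in the unit object. By
the description of Lagrangian algebras in a Deligne product
\cite[Theorem 3.6]{DNO}, $x\mapsto T_x$ is then a braided equivalence from
$\CK$ onto the local modules of the connected \'etale algebra $T_{W_{\bar0}}$.
The image of the superalgebra $W$ is a fermionic theory $T^t$ with Ramond
sector $T_{R^+}\oplus T_{R^-}$. It contains $(F\ots W)^G$, because
$\Omega^{\psi_t}$ contains $\Omega^G$.

\vspace{2mm}\noindent
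{\it Step 2. The twisted traces.} Define a linear function on
$K_0(\CC\bt\CK^\rev)$ by sending $Y\bt R^\pm$ to $\pm\ch Y$, and $Y\bt x$ to
zero for the other two $x$. Let $Z(g,h)$ be its value on $[g,h]$. Then
\begin{equation}\label{sum}
Z_R(T^t)=\frac1{|G|}\sum_{gh=hg}\frac{\psi_t(g,h)}{\psi_t(h,g)}Z(g,h).
\end{equation}
We have $\Omega(g)=F(g)\bt\Omega_W(g)$. By Schur's lemma, $\phi_g(h)$ is the
tensor product of an operator on $F(g)$ and the operator described in \S 5.
So $Z(g,h)$ is a trace on $F(g)$ times the product of the supertraces of $h$
on the ground states of the $n$ factors.

If $g\notin H$, this is zero by Lemma \ref{ground}(2). If $g=1$ and
$h\notin H$, it is zero because $h$ has trace zero on $E$. By \S 4, only the
pairs in $H\times H$ remain. Since $H$ acts trivially on $F$, for these pairs
$$Z(g,h)=z(g,h)\,Z_F$$
with constants $z(g,h)$.

The vector $R^+-R^-$ is fixed by the $S$-matrix of $\CK$. The twist of $R^\pm$
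is $(-1)^n$, and this cancels the phase $e^{\pm2\pi i\cdot12n/24}$ coming from
the central charge of $W$. So by (O2), the functions $Z(g,h)$ are permuted by
$SL_2(\Z)$ with the same multiplier as that of $Z_F$. Hence $z$ is constant on
the orbits of $SL_2(\Z)$ on $H\times H$.

These orbits are $(1,1)$, six orbits of 24 pairs generating a group of order
5, and four orbits of 120 bases with a given determinant $j\neq0$. By (O1) and
Lemma \ref{ground}(1), we have $z(1,1)=24^n$ and $z(1,h)=(-1)^n$ for
$h\neq1$.

The bases are represented by $(g_0,h_0^j)$. The operator $\phi_{g_0}(h_0)$ has
order dividing 5. Let $\zeta^s$ be its eigenvalue on the product of the vacuum
of $F$ and the $n$ even ground states. By Lemma \ref{ground}(3),
$$z(g_0,h_0^j)=\zeta^{sj}(1-\mu^j-\mu^{-j})^a(1-\mu^{2j}-\mu^{-2j})^b .$$
The two expressions in parentheses have product 1. Therefore
$z(g_0,h_0^j)=\zeta^{sj}v_j$, where $v_j=1$ for even $n$ and
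$v_j=1-\mu^j-\mu^{-j}$ for odd $n$. Substituting in (\ref{sum}), we obtain
\begin{equation}\label{count}
Z_R(T^t)=\frac{24}{|Q|}\cdot\frac{24^{n-1}+6(-1)^n+5\Sigma_t}{25}\,Z_F,
\qquad\Sigma_t=\sum_{j=1}^4\zeta^{(s+t)j}v_j .
\end{equation}

\vspace{2mm}\noindent
{\it Step 3. The choice of the twist.} If $n=1$, take $t=-s$. Then
$\Sigma_t=6$ and the middle factor of (\ref{count}) is 1. If $n\geq2$, choose
$t$ with $\zeta^{s+t}=\mu^2$. Then $\Sigma_t=-1$ for even $n$, and
$$\Sigma_t=\sum_{j=1}^4(\mu^{2j}-\mu^{3j}-\mu^j)=1$$
for odd $n$. In both cases the middle factor is $(24^{n-1}+(-1)^n)/25$. We set
$T(F,Q,k)=T^t$.
\prend

\begin{rmk}
The twist is essential. For $n\geq2$ and $t=-s$ we have $\Sigma_t=4$ or $6$.
The middle factor of {\rm(\ref{count})} is then even, and the theory
constructed in \S 7 would have mod 2 genus zero.
\end{rmk}

When $k=0$ no orbifold is needed. We then put $T(F,Q,0)=F$, omit $W$, and read
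$Z_R$ as $Z_F$ in what follows.

\section{The mod 2 elliptic genus}
\begin{thm}
Let $d\equiv1,2\pmod8$. Each basis element $\Delta^b$ in {\rm(T1)} is the
mod 2 elliptic genus of a $(0,1)$ theory of degree $d$.
\end{thm}

\pr
First let $d=8m+1$. Set $e=m-3b\geq0$ and $k=e+b$, and let
$F=F_1\ots V_{E_8}^{\ots e}$ with $V_{E_8}$ left-moving. There is an action of
$Q_8$ on $F$ which fixes $\bar J$ and has anomaly $k\ga$. If $e\geq1$, this
follows from Lemma \ref{su2}(3). If $e=0$, then $k=b\equiv0,1,4\pmod8$ and it
follows from Lemma \ref{circle}. Set
$$T=\Fer(1)\ots T(F,Q_8,k).$$
Its degree is $1-16e+24k=d$. Let $\bar\psi$ be the generator of $\Fer(1)$. The
vector $\bar\psi\ots\bar J$, suitably normalized, is a supercurrent for the
right-moving fermion and boson. If $k>0$ we add to it the supercurrent of $W$.
This makes $T$ a $(0,1)$ theory.

The Ramond character of $\Fer(1)$ is $\bar q^{1/24}\prod_j(1+\bar q^j)$, which
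is congruent to $\bar\eta$ modulo 2. The Ramond character of $T(F,Q_8,k)$ is
congruent to its Ramond supertrace. By Theorem \ref{main}, this is an odd
multiple of
$$Z_F=\Big(\frac{E_4}{\eta^8}\Big)^e\frac1{\eta\bar\eta}
\sum_{x,w\in\Z}q^{(x+w)^2/4}\,\bar q^{(x-w)^2/4}.$$
The terms $(x,w)$ and $(-x,-w)$ are equal, and $E_4\equiv1\pmod2$. Hence the
whole Ramond character of $T$ satisfies
\begin{equation}\label{mod2}
\eta^d\,\ch R\equiv\eta^{d-1-8e}=\Delta^b\pmod2 .
\end{equation}
Taking the terms of degree zero in $\bar q$, we get $I(T)=\Delta^b$.

Now let $d=8m+2$. By \S 2.2, the congruence (\ref{mod2}) is multiplicative for
a tensor product of two of the above theories, with $R^+$ in place of $R$. If
$3b<m$ or $b\equiv0,1,4\pmod8$, we multiply the theories for $(8m+1,b)$ and
$(1,0)$. If $3b=m$ and $b\equiv2,5\pmod8$, we multiply those for
$(24(b-1)+1,b-1)$ and $(25,1)$.
\prend

\section{The secondary elliptic genus}
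Fix $\ell\geq1$ and set $\ka=\ell+2$. We will need the series
$$\Phi_\ka=\frac14\sum_{a\equiv n\ ({\rm mod}\ 2\ka)}
a\,\sgn(n)\,\erfc\big(|n|\sqrt{\pi y/\ka}\big)\,q^{(a^2-n^2)/4\ka},$$
where $a$ and $n$ run over integers and $\sgn(0)=0$.

\begin{lmm}[cf.\ \cite{HMN,GJ2}]\label{mock}
There is a convergent series $f_\ka\in-\frac{\ell+1}{24}+\Z[[q]]$ such that
$f_\ka+\Phi_\ka$ transforms as a modular form of weight 2.
\end{lmm}

\pr
Put $w=2\pi iz$ and
$$A(w)=\frac12\sum_{s\in\Z}q^{\ka s^2}e^{2\ka sw}\,\frac{q^se^w+1}{q^se^w-1}.$$
By Zwegers \cite[Chapter 3]{Zw}, the function
$$\hat A(w)=A(w)+\frac12\sum_{a\equiv n\ ({\rm mod}\ 2\ka)}
\sgn(n)\,\erfc\big(|n|\sqrt{\pi y/\ka}\big)\,q^{(a^2-n^2)/4\ka}e^{aw}$$
transforms as a Jacobi form of weight 1 and index $\ka$. The transformation
law of $E_2$ then shows that the coefficient of $w^j$ in
$\hat A(w)\exp(-\ka E_2w^2/12)$ has weight $j+1$.

The function $\hat A$ is odd. The term $s=0$ of $A$ is $1/w+w/12+\cdots$. The
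terms $s$ and $-s$, for $s>0$, together contribute
$$-2\Big(\ka s\,q^{\ka s^2}+\sum_{j\geq1}(2\ka s+j)\,q^{\ka s^2+sj}\Big)$$
to the coefficient $A_1$ of $w$ in $A$. So $A_1\in\frac1{12}+2\Z[[q]]$, and
$A_1+2\Phi_\ka-\ka E_2/12$ has weight 2. Since $E_2\in1+24\Z[[q]]$, we can
take $f_\ka=A_1/2-\ka E_2/24$.
\prend

\begin{thm}
For every $k\in\Z$ there is a $(0,1)$ theory of degree $24k+3$ whose secondary
elliptic genus is $\pm(k+1)\Delta^k/24$.
\end{thm}

\pr
Choose $\ell\equiv k\pmod{24}$. By Lemma \ref{su2}(2), the left-moving action
of $P$ on $F_\ell$ satisfies Hypotheses I when $k\neq0$. Set
$$T'=T(F_\ell,P,k),\qquad T=\Fer(3)\ots T'.$$
The degree of $T$ is $24k+3$, and $Z_R(T')=uZ_{F_\ell}$ with
$u\equiv\pm1\pmod{24}$.

The right-moving $L(\ell,0)$ is fixed by $G$, so it is contained in $T'$. Let
$\bar J^1,\bar J^2,\bar J^3$ be its standard currents, and let $\varsigma$ be
the supercurrent of $\Fer(3)$, a multiple of
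$\bar\psi^1\bar\psi^2\bar\psi^3$. With a suitable sign of $\varsigma$,
\begin{equation}\label{susy}
\sqrt{2/\ka}\,\Big(\sum_j\bar\psi^j\bar J^j+\varsigma\Big)
\end{equation}
is a supercurrent of $\Fer(3)\ots L(\ell,0)$ by \cite{KT}. If $k>0$ we add to
it the supercurrent of $W$. Then $T$ is a $(0,1)$ theory.

Let $R_3$ be the Ramond sector of $\Fer(3)$. On $R_3\ots L(\ell,r-1)$, the
lowest eigenvalue of $\bar L_0-\bar c/24$ is $r^2/4\ka>0$. By Lemma
\ref{ground}, the twisted Ramond modules of $W$ add nonnegative amounts to it.
Hence only positive $\la$ occur in the Ramond sector of $T$, as required in
\S 2.3.

We next comp{ute} $g_T$. The supercurrent of $W$ is odd on the Ramond sector
of $T'$ and contributes nothing to the trace. The terms $\bar\psi^j\bar J^j$
contribute nothing either, because each mode of $\bar\psi^j$ has graded trace
zero on $R_3$. In $\varsigma_0$ only the product of the three zero modes
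contributes. It acts on the two-dimensional top of $R_3$ as the scalar
$\pm1/\sqrt8$, and it anticommutes with the other modes. So the graded trace
of $\varsigma_0$ on $R_3$ is $\pm\bar\eta^3/\sqrt2$. Since $\varsigma$ is odd,
it acts with opposite signs on the two halves of the Ramond sector of $T'$.
Therefore
$$g_T=\pm\frac{\bar\eta^3}{\sqrt\ka}\,Z_R(T')
=\pm\frac{u\,\bar\eta^3}{\sqrt\ka}\,Z_{F_\ell}.$$
The character of $L(\ell,r-1)$ is $\eta^{-3}\sum_{a\equiv r}a\,q^{a^2/4\ka}$,
where the congruence is modulo $2\ka$. Hence
$$g_T=\pm\frac u{\eta^3}\sum_{r=1}^{\ka-1}\ \sum_{a\equiv n\equiv r}
2a\,\sgn(n)\sqrt{n^2/4\ka}\ q^{a^2/4\ka}\,\bar q^{n^2/4\ka}.$$
Comparison with (\ref{shadow}) determines the signatures $s(h,\la)$. Then
(\ref{star}) gives
$$f_T^*=\pm u\,\Delta^k\,\Phi_\ka .$$
Here we have used that the classes $r$ and $-r$ contribute equally to
$\Phi_\ka$, while the classes $0$ and $\ka$ contribute zero.

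By Lemma \ref{mock} we can take $f=\pm u\Delta^kf_\ka$. Since
$u\equiv\pm1$ and $\ell\equiv k$ modulo 24, this is congruent to
$\pm(k+1)\Delta^k/24$ modulo $\Z((q))$.
\prend

Both genera are additive for direct sums. Comparing Theorems 7.1 and 8.1 with
(T1) and (T2), we obtain the following.

\begin{cry}
In every degree, the values of $I$ and of $\beta$ on $\pi_d\TMF$ are generated
by the invariants of rational $(0,1)$ theories with a unique vacuum. Each such
value is the invariant of a finite direct sum of these theories.
\end{cry}

\begin{rmk}
The first two new cases are small. In degree 25 the theory with $I=\Delta$ has
$(c,\bar c)=(1,27/2)$. In degree 27 the theory with $\beta=\pm\Delta/12$ has
$(c,\bar c)=(1,29/2)$. Both are orbifolds of $F_1\ots X$, tensored with one
and with three free fermions, respectively.
\end{rmk}

\end{document}
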